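# A short proof of the contraction inequality for componentwise local differential privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amorino and Gloter bounded the Kullback–Leibler divergence between two laws whose coordinates are privatized separately, in terms of the total variation distances between their marginals. We prove their theorem in one paragraph, by multiplying out a product and integrating twice. The proof needs no induction, no disintegration and no earlier contraction inequality, and it works on arbitrary measurable spaces. A separate short argument shows that the square of a sum in their bound can be replaced by a sum of squares.

## 1. The theorem

For $j=1,\dots,d$, let $a\mapsto Q^j_a$ be a Markov kernel from a measurable space $\mathcal X_j$ to a measurable space $\mathcal Z_j$. Assume it is $\alpha_j$-locally differentially private, with $0\le\alpha_j<\infty$:

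$$
Q^j_a(E)\le e^{\alpha_j}Q^j_b(E)\qquad\text{for all } a,b\in\mathcal X_j \text{ and all measurable } E\subseteq \mathcal Z_j. \tag{1}
$$

Put $\mathcal X=\prod_j\mathcal X_j$ and $\mathcal Z=\prod_j\mathcal Z_j$. The coordinates of an input $x\in\mathcal X$ are privatized independently, so the output has law $Q_x=Q^1_{x_1}\otimes\dots\otimes Q^d_{x_d}$. Two probability laws $P,\tilde P$ on $\mathcal X$ give the output laws

$$
M=\int Q_x\,P(dx),\qquad \tilde M=\int Q_x\,\tilde P(dx).
$$

For $S\subseteq\{1,\dots,d\}$, let $P_S,\tilde P_S$ be the marginal laws of $x_S=(x_j)_{j\in S}$, and set

$$
\delta_S=\int|dP_S-d\tilde P_S|,\qquad w_S=\prod_{j\in S}(e^{\alpha_j}-1),\qquad B=\sum_S w_S\,\delta_S .
$$

Thus $\delta_S\in[0,2]$ is the total variation distance as normalized in [1], and $\delta_\emptyset=0$. Directly from the definition,

$$
\Big|\int f\,d(P-\tilde P)\Big|\le\delta_S\sup|f|\qquad\text{if $f$ is bounded, measurable and depends only on } x_S. \tag{2}
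$$

Write $J(M,\tilde M)=\mathrm{KL}(M\|\tilde M)+\mathrm{KL}(\tilde M\|M)$.

**Theorem 1.** *Under (1),*

$$
J(M,\tilde M)\le B\log(1+B)\le B^2 .
$$

The main theorem of Amorino and Gloter [1, Theorem 3.1] is the bound $B^2$, on Polish spaces. They state it for the Kullback–Leibler divergence, and their proof bounds $J$. Theorem 1 contains both forms. Their equal-privacy statement is the case $w_S=(e^\alpha-1)^{|S|}$.

## 2. Previous work and what is new

**One coordinate.** For $d=1$, write $\alpha=\alpha_1$ and $\delta=\delta_{\{1\}}$. Duchi, Jordan and Wainwright [2, Theorem 1] proved

$$J\le\min\{4,e^{2\alpha}\}(e^\alpha-1)^2(\delta/2)^2 .$$

Duchi and Ruan [3, Proposition 8] treated power divergences. Building on their argument, Asoodeh and Zhang [4, Theorem 2] proved, in particular, that $\chi^2(M\|\tilde M)\le e^{-\alpha}(e^\alpha-1)^2\delta^2$. Issartel and Roueff [5, Lemma 3] prove a different single-channel contraction inequality without conditional densities. Applied to the product channel as a whole, these results do not give the dependence on the marginals.

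**Several coordinates.** I know of two routes to the theorem. Both are in [1], whose arXiv numbering I use.

1. The proof given there introduces the joint laws of $3^d$ mixed vectors, in which each coordinate is raw, privatized or deleted. It disintegrates these laws and runs an induction over the coordinates, splitting a signed measure into positive and negative parts at each step (Proposition 3.5 and Appendix A.1). It then bounds the output densities from below by infima of the channel densities. This gives a bound on the likelihood ratio, and hence on $J$.

2. Proposition 3.9 of [1] extends [3] to product channels. With exponent 2 and the single-channel bound (6) below, it gives
$$
\chi^2(M\|\tilde M)\le\Big(\sum_S\sqrt{\psi_S}\,\delta_S\Big)^2,\qquad \psi_S=\prod_{j\in S}\psi_j,\qquad \psi_j=e^{-\alpha_j}(e^{\alpha_j}-1)^2. \tag{3}
$$
This implies $\mathrm{KL}\le B^2$, and it is the best earlier bound of this form that I know. Its proof expands the difference of the output densities around a reference input, by a second induction over the mixed laws (Lemma A.1). It then uses Jensen's inequality, the triangle inequality in $L^2$ and Minkowski's integral inequality.

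**What is new.** The idea of fixing a reference input and later averaging over it comes from [3]. The sum over subsets and the intermediate likelihood-ratio bound come from [1]. The simplification consists of two changes.

- We expand the *channel*, before mixing over the input. The channel is a product measure, so the distributive law replaces the mixed laws and the induction.
- We estimate the probability of *one event*, rather than a density or a divergence. The estimate is linear in the reference measure, so it can simply be averaged. This removes the infima of the first route and the integral inequalities of the second.

Section 3 is the entire proof. Section 4, which is not needed for it, improves (3) to a sum of squares. To my knowledge that bound is new for $d\ge2$.

## 3. Proof of Theorem 1

Fix an event $A\subseteq\mathcal Z$ and a point $y\in\mathcal X$. By (1), $Q^j_{x_j}$ has a density $1+u_j$ with respect to $Q^j_{y_j}$, with values in $[e^{-\alpha_j},e^{\alpha_j}]$. The function $u_j=u_j(z_j)$ depends on $x$ only through $x_j$, and $|u_j|\le e^{\alpha_j}-1$. Multiplying out,

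$$
Q_x(A)=\int_A\prod_{j=1}^d(1+u_j)\,dQ_y=\sum_S\int_A\prod_{j\in S}u_j\,dQ_y . \tag{4}
$$

As a function of $x$, the term indexed by $S$ depends only on $x_S$ and has absolute value at most $w_S\,Q_y(A)$. Integrating (4) against $(P-\tilde P)(dx)$ and using (2) gives

$$
|M(A)-\tilde M(A)|\le B\,Q_y(A). \tag{5}
$$

The left side does not depend on $y$. Averaging over $y\sim\tilde P$ gives $M\le(1+B)\tilde M$, and averaging over $y\sim P$ gives $\tilde M\le(1+B)M$. Hence $L=dM/d\tilde M$ may be taken with values in $[(1+B)^{-1},\,1+B]$, and

$$
J(M,\tilde M)=\int(L-1)\log L\;d\tilde M\le B\log(1+B)\le B^2. \qquad\blacksquare
$$

*Measurability.* The densities need not be chosen measurably in $x$ or $y$. Writing $u_j=(1+u_j)-1$ shows that the term indexed by $S$ in (4) equals

$$\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,Q_{(x_T,\,y_{T^c})}(A),$$

which is measurable in $x$ because $Q$ is a kernel. The only function integrated in $y$ is $Q_y(A)$.

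## 4. A complement: the terms are orthogonal

Let $\psi_S$ be as in (3), and recall that $\chi^2(M\|\tilde M)=\int(L-1)^2\,d\tilde M$.

**Theorem 2.** *Under (1), both $\chi^2(M\|\tilde M)$ and $J(M,\tilde M)$ are at most*

$$
C=\sum_S\psi_S\,\delta_S^2 .
$$

We have $C\le\big(\sum_S\sqrt{\psi_S}\,\delta_S\big)^2\le B^2$. For $d=1$, the $\chi^2$ bound is the one from [4] quoted above. The proof uses the Hoeffding–Efron–Stein orthogonality [6, 7], which we verify directly.

*Proof.* Fix $y$ and define $u_j$ as before. Since $1+u_j$ is a probability density, $u_j$ has mean zero under $Q^j_{y_j}$. Integrating the inequality $(e^{\alpha_j}-1-u_j)(u_j+1-e^{-\alpha_j})\ge0$ therefore gives

$$
\int u_j^2\,dQ^j_{y_j}\le(e^{\alpha_j}-1)(1-e^{-\alpha_j})=\psi_j. \tag{6}
$$

Let $H_S\subseteq L^2(Q_y)$ be the closed span of the products $\prod_{j\in S}v_j(z_j)$, where each $v_j$ is bounded and has mean zero. If $S\ne T$, then $H_S\perp H_T$. Indeed, $Q_y$ is a product measure, and an index lying in exactly one of $S,T$ contributes a factor $0$ to the inner product of two such products.

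Let $g$ be a bounded measurable function on $\mathcal Z$, and let $g_S$ be its projection onto $H_S$. With $g$ in place of $\mathbf 1_A$, the expansion (4) reads

$$
\int g\,dQ_x=\sum_S\Big\langle g_S,\ \prod_{j\in S}u_j\Big\rangle_{L^2(Q_y)} .
$$

As before, the term indexed by $S$ is a measurable function of $x_S$. By (6), its absolute value is at most $\sqrt{\psi_S}\,\|g_S\|$. Now (2), Cauchy–Schwarz and Bessel's inequality give

$$
\Big(\int g\,d(M-\tilde M)\Big)^2\le\Big(\sum_S\sqrt{\psi_S}\,\delta_S\,\|g_S\|\Big)^2\le C\int g^2\,dQ_y .
$$

For $t\in[0,1]$, average the inequality between the outer terms over $y\sim tP+(1-t)\tilde P$:

$$
\Big(\int g\,(L-1)\,d\tilde M\Big)^2\le C\int g^2\,\big(1+t(L-1)\big)\,d\tilde M .
$$

Take $g=(L-1)/(1+t(L-1))$. It is bounded, because $L$ is bounded above and away from $0$. Both integrals then equal

$$
I_t=\int\frac{(L-1)^2}{1+t(L-1)}\,d\tilde M<\infty,
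$$

so $I_t\le C$. Finally, $I_0=\chi^2(M\|\tilde M)$, and Tonelli's theorem gives $\int_0^1I_t\,dt=\int(L-1)\log L\,d\tilde M=J(M,\tilde M)$. $\blacksquare$

**Sharpness.** For every $d$ and all privacy levels, the $\chi^2$ bound is attained up to a factor of 4. Let $Q^j$ be binary randomized response, which keeps its input bit with probability $e^{\alpha_j}/(1+e^{\alpha_j})$. Let $P$ and $\tilde P$ be the point masses at $(1,\dots,1)$ and $(0,\dots,0)$. Then $\delta_S=2$ for $S\neq\emptyset$, and $\chi^2(Q^j_1\|Q^j_0)=\psi_j$. Hence

$$
\chi^2(M\|\tilde M)=\prod_j(1+\psi_j)-1=C/4 .
$$

If all $\alpha_j=d^{-1/2}$ in this example, then $C\to4(e-1)$ as $d\to\infty$, whereas $B^2=4(e^{\sqrt d}-1)^2$.

**Interactive samples.** The $n$-sample bound [1, Proposition 3.7] follows by the usual chain-rule argument. Suppose the spaces are Polish. Let the input vectors $X_1,\dots,X_n$ be independent, with laws $P_i$ under one hypothesis and $\tilde P_i$ under the other. Let $B_i$ and $C_i$ be the constants of the pair $(P_i,\tilde P_i)$. Suppose $X_i$ is released through a product channel that satisfies (1) and may depend measurably on the earlier outputs.

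Since $X_i$ is independent of those outputs, the two conditional laws of the $i$-th output are the images of $P_i$ and $\tilde P_i$ under the same product channel. Applying Theorem 2 to each term of the chain rule, the laws $M^{(n)},\tilde M^{(n)}$ of the full transcript satisfy

$$
\mathrm{KL}(M^{(n)}\|\tilde M^{(n)})\le\sum_{i=1}^nC_i\le\sum_{i=1}^nB_i^2 ,
$$

and the same holds with the two laws exchanged. The bound $\sum_i B_i^2$, which is the one in [1], needs only Theorem 1.

## References

1. C. Amorino and A. Gloter. Minimax rate for multivariate data under componentwise local differential privacy constraints. *Ann. Statist.* 53(3) (2025), 1176–1202. arXiv:2305.10416.
2. J. C. Duchi, M. I. Jordan and M. J. Wainwright. Minimax optimal procedures for locally private estimation. *J. Amer. Statist. Assoc.* 113 (2018), 182–201. arXiv:1604.02390.
3. J. C. Duchi and F. Ruan. The right complexity measure in locally private estimation: it is not the Fisher information. *Ann. Statist.* 52 (2024). arXiv:1806.05756.
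4. S. Asoodeh and H. Zhang. Contraction of locally differentially private mechanisms. arXiv:2210.13386.
5. Y. Issartel and F. Roueff. On the privacy cost for dependent Gaussian data: spectral density estimation under local differential privacy. arXiv:2608.24847 (2026).
6. W. Hoeffding. A class of statistics with asymptotically normal distribution. *Ann. Math. Statist.* 19 (1948), 293–325.
7. B. Efron and C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981), 586–596.
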